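\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rmk}{Remark}

\def\C{\mathbb{C}}\def\F{\mathbb{F}}\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}\def\PP{\mathbb{P}}
\def\MM{\mathcal{M}}\def\MN{\mathcal{N}}\def\MP{\mathcal{P}}\def\ML{\mathcal{L}}
\def\MV{\mathcal{V}}\def\MG{\mathcal{G}}\def\MO{\mathcal{O}}\def\MU{\mathcal{U}}
\def\bE{\mathbf{E}}\def\bF{\mathbf{F}}\def\bK{\mathbf{K}}
\def\vs{\varsigma}\def\tT{\widetilde{T}}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Han}{Han}\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title{The $R$-matrix of an arbitrary quiver and its poles}
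\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the $K$-theoretic $R$-matrices of an arbitrary quiver, with loops and multiple edges allowed, depend on the spectral parameter $u$. Up to an explicit diagonal term, $R(u)$ is a matrix coefficient of the resolvent of one line bundle, which lives on a Nakajima variety for the quiver with one more vertex. This presentation is minimal. It follows that the poles of $R(u)$, with their exact orders, are given by the weights of the preprojective algebra, with their multiplicities. We also find the pole orders in each range of weight spaces, and we decide when a tensor product of fundamental modules is irreducible.
\end{abstract}

\maketitle

\section{Introduction}

Every quiver $Q$ has a quantum loop group $\MU$, constructed from stable bases in \cite{MO,OS}. Dynkin quivers give quantum affine algebras, while the Jordan quiver and the extended Dynkin quivers give quantum toroidal algebras. For each vertex $i$, the algebra $\MU$ acts on a fundamental module:
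\begin{equation}\label{eq:fund}
K_i=\bigoplus_{v}K_{i,v},\qquad K_{i,v}=K_T(\MM_{v,\vs^i})
\end{equation}
where $\MM_{v,\vs^i}$ is the Nakajima variety with a one-dimensional framing at $i$. In the Jordan case this is the Fock space. Both the algebra and its coproduct are read off from the $R$-matrices:
\begin{equation}\label{eq:Rintro}
R_{ij}(u):K_i\otimes K_j\longrightarrow K_i\otimes K_j\,(u)
\end{equation}
which are rational solutions of the Yang--Baxter equation, normalized to fix the vacuum. One would like to know them as functions of $u$. In particular one would like to know their poles, which govern the structure of tensor products.

Garbali and Negu\c{t} \cite{GN} studied this problem for the Jordan quiver. They expressed the $u$-dependence of the algebraic Fock $R$-matrix through the eigenvalues of a Macdonald operator, and concluded that its poles are simple and lie at $u=q_1^aq_2^b$ with $a,b\geq1$. They also conjectured that the algebraic and geometric constructions agree, and Zhu \cite{Z} has since identified the two Hopf algebras for all quivers. This identification does not locate the poles, and the free boson method of \cite{GN} has no counterpart for general $Q$.

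We solve the problem for all quivers. Let $Q^+$ be obtained from $Q$ by attaching a new vertex $\infty$ to $j$ with one edge. Let $\MN_v$ be the Nakajima variety of $Q^+$ which is framed at $i$ and has dimension $v$ on $Q$ and $1$ at $\infty$. Let $\ML$ be its tautological line bundle at $\infty$.

\begin{thm}\label{thm:1}
(Propositions \ref{prop:formula} and \ref{prop:pol}) The block of $R_{ij}(u)$ from $K_{i,v-b}\otimes K_{j,b}$ to $K_{i,v-a}\otimes K_{j,a}$ is:
\begin{equation}\label{eq:main}
\delta_{ab}\,q^{n_b/2}+\bF_a\,\frac{(u/\ML)^{\lceil\sigma\cdot(a-b)\rceil}}{u/\ML-1}\,\bE_b
\end{equation}
Here $\bE_b$ and $\bF_a$ are maps to and from the localized $K$-theory of $\MN_v$ which do not depend on $u$, the integer $n_b$ is given by \eqref{eq:nb}, and $\sigma$ is the slope. The presentation is minimal: for any admissible value $\tau$ of the parameters, the pole module of $R_{ij}(u)$ in weight $v$ is $K(\MN_v^\tau)\otimes\C$, with $u$ acting as $\ML$.
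\end{thm}

The parameters are the weight $q$ of the symplectic form and the weights $t_e$ of the arrows of the doubled quiver. They are \emph{admissible} if no non-empty product of them equals $1$. This covers generic parameters, and also $t_e=q^{1/2}$ when $q$ is not a root of unity. The pole module (Definition \ref{def:pol}) records the polar part of the Smith form of $R_{ij}(u)$ at every point.

Theorem \ref{thm:1} turns the poles into a question about one line bundle, which can be answered completely. Let $\Pi_{ij}(\gamma)$ be the span, in the preprojective algebra of $Q$, of the paths from $i$ to $j$ of weight $\gamma$.

\begin{thm}\label{thm:2}
(Proposition \ref{prop:orders}) For admissible parameters and any $\gamma\in\C^*$, the order of the pole of $R_{ij}(u)$ at $u=q\gamma$ is exactly:
$$\dim\Pi_{ij}(\gamma)$$
On the sum of the weight spaces $v'\leq v$, the order is the dimension of the determinantal variety of those functionals on $\Pi_{ij}(\gamma)$ whose Hankel rank is at most $v$.
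\end{thm}

For a connected non-Dynkin quiver, the orders are therefore the coefficients of the inverse deformed Cartan matrix (Corollary \ref{cor:cartan}). The Jordan quiver has simple poles because the weights of $\C[x,y]$ have multiplicity one. In extended Dynkin type the orders are given by Molien series, and for two or more loops they grow exponentially.

\begin{thm}\label{thm:3}
(Section \ref{sec:tensor}) For admissible parameters, the $\MU$-module $K_{i_1}(u_1)\otimes\dots\otimes K_{i_r}(u_r)$ is irreducible if and only if $\Pi_{i_ki_l}\big(u_l/(qu_k)\big)=0$ for all $k\neq l$.
\end{thm}

For Dynkin quivers, the denominators were computed case by case in \cite{DO,KKK,OhS} and then uniformly by Fujita \cite{F1}, whose paper is the closest to ours. It is his insight that a pole order is the dimension of a graded affine quiver variety (see also \cite{F2}). He computes that dimension through the derived category of a Dynkin quiver, using \cite{KS}. Rational $R$-matrices for quantum toroidal algebras were constructed algebraically in \cite{La}. For quivers without loops, Nakajima \cite{N2} proved that standard modules are irreducible when the graded affine variety is a point. To our knowledge, Theorem \ref{thm:1} is new even in Dynkin type, and beyond that type the exact orders in Theorem \ref{thm:2} had not been determined.

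Our method rests on two observations. First, the poles depend only on the images of the two stable basis maps, and these images are the classes supported on Nakajima's tensor product varieties \cite{N3}. Second, the complement of such a variety is a $\C^*$-bundle over a deformation of $\MN_v$. Here we turn a framing into a vertex, as in \cite{CB}. Minimal presentations by resolvents are classical in systems theory \cite{BGK}, and a resolvent formula for the Jack analogue of the operator in \cite{GN} is due to Nazarov and Sklyanin \cite{NS}. Formula \eqref{eq:main} is explicit in $u$, but its constant maps $\bE,\bF$ are defined geometrically, and we do not give closed formulas for their entries.

The remaining sections are as follows:
\begin{itemize}
\item Section \ref{sec:quiver} recalls quiver varieties and stable bases, and lists the results that we quote.
\item Section \ref{sec:resolvent} proves formula \eqref{eq:main}.
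\item Section \ref{sec:poles} proves its minimality and Theorem \ref{thm:2}, and works out examples.
\item Section \ref{sec:tensor} proves Theorem \ref{thm:3}.
\end{itemize}

\section{Quiver varieties and stable bases}\label{sec:quiver}

\subsection{Preprojective algebras}
Let $Q$ be a finite quiver with vertex set $I$ and edge set $E$. Its double has the arrows $\bar E=E\sqcup E^*$, where $e^*$ is opposite to $e$. Let $T$ be the torus with elementary characters $q^{1/2}$ and $\{t_e\}_{e\in E}$, and put $t_{e^*}=q/t_e$. We write $\F$ for the fraction field of its representation ring $\Rep_T$.

Paths in the double quiver are composed from right to left. A path $p$ has a length $\ell(p)$ and a weight $t_p$, the product of the weights of its arrows. The preprojective algebra $\Pi$ is the quotient of the path algebra by the components $\rho_k$, $k\in I$, of $\sum_{e\in E}(ee^*-e^*e)$. These relations are homogeneous for both length and weight. Let $\Pi_{ij}\subset\Pi$ be the span of the paths from $i$ to $j$.

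\begin{defn}
A point $\tau\in T$ is \emph{admissible} if no non-empty product of the numbers $q(\tau)$ and $t_e(\tau)$, $e\in\bar E$, is equal to $1$ (repetitions are allowed). For $\gamma\in\C^*$, we let $\Pi_{ij}(\gamma)\subset\Pi_{ij}$ be the span of the paths with $t_p(\tau)=\gamma$.
\end{defn}

Only finitely many paths satisfy $t_p(\tau)=\gamma$. Otherwise, by Dickson's lemma, two of them would have distinct and comparable multisets of arrows, and the difference would be a product equal to $1$. Once $\tau$ is fixed, we write $q,t_e$ for their values at $\tau$.

\subsection{Nakajima varieties}
We follow the conventions of \cite{Ne}. Given $I$-graded vector spaces $V,W$ of dimensions $v,w\in\N^I$, consider maps $x_e:V_k\to V_l$ for all arrows $e:k\to l$ in $\bar E$, and graded maps $A:W\to V$ and $B:V\to W$, such that:
\begin{equation}\label{eq:moment}
\sum_{e\in E}(x_ex_{e^*}-x_{e^*}x_e)+AB=0
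\end{equation}
Such a collection is stable if $\operatorname{Im}A$ generates $V$ under the $x_e$. The variety $\MM_{v,w}$ is the quotient of the stable locus by $\prod_kGL(V_k)$. It carries tautological bundles $\MV_k$, and $T$ acts so that the following maps are equivariant:
$$x_e:t_e\MV_k\to\MV_l,\qquad A:W_k\to\MV_k,\qquad B:q\MV_k\to W_k$$
We write $x_p$ for the composition along a path, $\vs^i$ for the $i$-th coordinate vector, and $|v|=\sum_kv_k$.

The following facts are standard \cite{N1,Lu,CB}. On stable collections the group acts freely and the left-hand side of \eqref{eq:moment} is a submersion. The variety $\MM_{v,w}$ is smooth, and connected or empty. It is projective over an affine variety whose coordinate ring is generated by the traces of closed paths and the entries of the maps $Bx_pA$. Its tangent bundle is $T^{1/2}+q^{-1}(T^{1/2})^\vee$ in $K$-theory, where:
\begin{equation}\label{eq:pol}
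T^{1/2}=\sum_{(e:k\to l)\in E}t_e^{-1}\MV_k^\vee\MV_l+\sum_{k\in I}(W_k^\vee\MV_k-\MV_k^\vee\MV_k)
\end{equation}

\subsection{Equivariant $K$-theory}
The non-constant generators just listed have weights which are non-empty products of $q$ and the $t_e$. Hence the cohomology of an equivariant coherent sheaf has a character. The alternating sum $\chi$ of these characters is a rational function, which is also computed by localization. We will use two more facts.

\smallskip
\noindent\textbf{(K1)} The $\Rep_T$-module $K_T(\MM_{v,w})$ is free of finite rank and satisfies the K\"unneth formula. The pairing $\chi(\alpha\cdot\beta)$ is perfect over $\F$. For a component of the $T$-fixed locus, the rank of $K$-theory is the topological Euler characteristic.

This is \cite[Section 7]{N2}. Loops are excluded there, but the proof applies in general, since the $T$-fixed components are graded quiver varieties for a loop-free cover of $Q$ (see also \cite[Section 3.4.3]{Z}).

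\smallskip
\noindent\textbf{(K2)} Let $Y$ be a smooth quasi-projective $T$-variety, and let the subscript $\tau$ denote the specialization $\otimes_{\Rep_T}\C$ at $\tau\in T$. Restriction is a ring isomorphism $K_T(Y)_\tau\cong K(Y^\tau)\otimes\C$. It sends a bundle to the sum of its $\tau$-eigenbundles, weighted by the eigenvalues.

This is the localization theorem \cite{Th} for the closed subgroup $D$ generated by $\tau$, combined with $K_D(Y)=K_T(Y)\otimes_{\Rep_T}\Rep_D$.

\subsection{Attracting subvarieties}
Fix $i,j\in I$ and $v\in\N^I$, and put $X=\MM_{v,\vs^i+\vs^j}$. The framing is $W'\oplus W''$, where $W'$ is a line at $i$ and $W''$ is a line at $j$. We denote the framing maps by $A',B'$ and $A'',B''$. Let $\C^*$ act on $W''$ with character $u$, and put $\tT=T\times\C^*$. The function $B''x_pA'$ has weight $qt_pu^{-1}$, and $B'x_pA''$ has weight $qt_pu$. The other generators are $\C^*$-invariant. The fixed locus of $\C^*$ is:
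$$F=\bigsqcup_{0\leq b\leq v}F_b,\qquad F_b=\MM_{v-b,\vs^i}\times\MM_{b,\vs^j}$$
By \eqref{eq:pol}, the normal bundle of $F_b$ is $uN_b\oplus(quN_b)^\vee$, for a $T$-equivariant bundle $N_b$ of rank:
\begin{equation}\label{eq:nb}
n_b=b_i+(v-b)_j-2\sum_{k\in I}b_k(v-b)_k+\sum_{(e:k\to l)\in\bar E}b_k(v-b)_l
\end{equation}
Let $\Attr^+(F_b)$ and $\Attr^-(F_b)$ be the attracting sets tangent to the first and the second summand, respectively. Each is a vector bundle over $F_b$, since $\C^*$ acts on its fibers with a single weight. Put $h^+(b)=|b|$ and $h^-(b)=|v-b|$, and let $Z^\pm_k$ be the union of the $\Attr^\pm(F_b)$ with $h^\pm(b)\leq k$. We write $Z^\pm$ for the union over all $b$.

\begin{lem}\label{lem:attr}
We have:
$$Z^+=\{B'x_pA''=0\text{ for all }p\},\qquad Z^-=\{B''x_pA'=0\text{ for all }p\}$$
The sets $Z_k^\pm$ are closed in $X$, and $\Attr^\pm(F_b)$ is open and closed in $Z^\pm_k\setminus Z^\pm_{k-1}$ for $k=h^\pm(b)$.
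\end{lem}

\begin{proof}
We treat the sign $-$. The functions $B''x_pA'$ vanish on $\Attr^-(F_b)$ because of their weight. Conversely, suppose that they all vanish at a point, and let $V'\subset V$ be generated by $\operatorname{Im}A'$. Then $B''V'=0$, so the point is an extension of the stable collection $(V/V',W'')$ by the stable collection $(V',W')$. It flows to their direct sum, so it lies in $\Attr^-(F_b)$ with $v-b=\dim V'$. The remaining claims hold because each $\dim V'_l$ is lower semicontinuous.
\end{proof}

\subsection{Stable bases}
Fix a slope $\sigma\in\mathbb{R}^I$ such that $\sigma\cdot n\notin\Z$ for all non-zero $n\in\Z^I$. It stands for the real line bundle $\bigotimes_k(\det\MV_k)^{\sigma_k}$. With the polarization \eqref{eq:pol}, it determines the stable basis maps \cite{AO,O,OS}:
$$\Stab^\pm:K_T(F)[u^{\pm1}]\longrightarrow K_{\tT}(X)$$
They are given by correspondences, uniquely characterized by axioms on support, normalization and degree \cite[Theorem 1]{OS}. For $\beta\in K_T(F_b)$, these axioms give the following.

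\smallskip
\noindent\textbf{(S1)} $\Stab^\pm(\beta)$ is supported on $Z^\pm_{k-1}\cup\Attr^\pm(F_b)$, where $k=h^\pm(b)$.

\smallskip
\noindent\textbf{(S2)} $\Stab^\pm(\beta)|_{F_b}=D_b^\pm\beta$. Here $D^\pm_b$ is, up to sign and a line bundle, the class $\wedge^\bullet$ of the conormal bundle of $\Attr^\pm(F_b)$. In terms of the Chern roots $\xi$ of $N_b$, we have:
\begin{equation}\label{eq:ratio}
\frac{D_b^+}{D_b^-}=\prod_\xi\frac{q^{1/2}u\xi-q^{-1/2}}{u\xi-1}
\end{equation}

\noindent\textbf{(S3)} $(D_a^\pm)^{-1}\Stab^\pm(\beta)|_{F_a}=O(u^{\sigma\cdot(a-b)})$.

\smallskip
Throughout, $O(u^\mu)$ means that the expansion at $u=0$ has only exponents $\geq\mu$ and the expansion at $u=\infty$ has only exponents $\leq\mu$. Note that the top and bottom coefficients of $D_b^\pm$, as a Laurent polynomial in $u$, are units. We also need the duality of \cite[Proposition 1]{OS}.

\smallskip
\noindent\textbf{(S4)} Let $\widetilde{\Stab}{}^+$ be defined like $\Stab^+$, but with slope $-\sigma$ and the opposite polarization. With the appropriate sign on each $F_b$, we have $\chi\big(X,\widetilde{\Stab}{}^+(\alpha)\cdot\Stab^-(\beta)\big)=\chi(F,\alpha\cdot\beta)$.

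\begin{defn}
By (S1), (S2) and localization, the maps $\Stab^\pm$ are invertible over $\F(u)$. We put:
$$R^v(u)=(\Stab^-)^{-1}\circ\Stab^+$$
By (K1), the group $K_T(F)$ is the weight $v$ part of $K_i\otimes K_j$. The $R$-matrix $R_{ij}(u)$ is the direct sum of the $R^v(u)$ over all $v$.
\end{defn}

On a triple tensor product, these operators satisfy the Yang--Baxter equation \cite{O,OS}:
\begin{equation}\label{eq:YB}
R^{12}(u_2/u_1)R^{13}(u_3/u_1)R^{23}(u_3/u_2)=R^{23}(u_3/u_2)R^{13}(u_3/u_1)R^{12}(u_2/u_1)
\end{equation}
where superscripts indicate tensor factors. The $R$-matrices for general framings are ordered products of the $R_{ij}$, so it is the latter that we must compute.

\section{The $R$-matrix as a resolvent}\label{sec:resolvent}

\subsection{The image of a stable basis map}
The following statement shows that the image of $\Stab^\pm$ depends on neither the slope nor the polarization.

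\begin{prop}\label{prop:exact}
For either sign, the following sequence is exact:
$$K_T(F)[u^{\pm1}]\xrightarrow{\ \Stab^\pm\ }K_{\tT}(X)\longrightarrow K_{\tT}(X\setminus Z^\pm)\longrightarrow0$$
\end{prop}

\begin{proof}
We drop the sign. Let $J_k\subset K_{\tT}(X)$ be the image of $K_{\tT}(Z_k)$. By the excision sequence and (S1), it is enough to show that the classes $\Stab(\beta)$ with $\beta\in K_T(F_b)[u^{\pm1}]$ and $h(b)=k$ span $J_k/J_{k-1}$.

By excision, $J_k/J_{k-1}$ embeds in $K_{\tT}(X\setminus Z_{k-1})$. By Lemma \ref{lem:attr} and the Thom isomorphism, its image consists of sums of classes $\iota_*\pi^*(\beta')$. Here $\pi:\Attr(F_b)\to F_b$ is the projection, $\iota$ is the closed embedding of $\Attr(F_b)$ in $X\setminus Z_{k-1}$, and $h(b)=k$.

By (S1), $\Stab(\beta)$ restricts to a single such class. Restricting further to $F_b$ gives $\beta'$ times $\wedge^\bullet$ of the conormal bundle, and this equals $D_b\beta$ by (S2). The class $\wedge^\bullet$ is not a zero divisor, because its extreme coefficients in $u$ are units. So $\beta'$ is a fixed unit times $\beta$, and every $\beta'$ occurs.
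\end{proof}

\subsection{Adding a vertex}
Let $Q^+$ be the quiver $Q$ with a new vertex $\infty$ and a new edge $\infty\to j$. We give this edge the weight $1$, so its opposite has the weight $q$. Let $\MN=\MN_v$ be the Nakajima variety of $Q^+$ with dimension vector $(v,1)$ and framing $\vs^i$, and let $\ML=\MV_\infty$. Changing the weight of the new edge only twists $\ML$ by a character, so (K1) applies to $\MN$.

\begin{lem}\label{lem:quot}
The group $\C^*$ acts freely on $U=X\setminus Z^-$, with a smooth quasi-projective quotient $\MP$. The function $y=B''A''$ on $\MP$ has weight $q$, and its zero scheme is the smooth divisor $\MN$. The isomorphism $K_{\tT}(U)\cong K_T(\MP)$ sends $u$ to a line bundle which restricts to $\ML$.
\end{lem}

\begin{proof}
Regard $W''$ as the space at $\infty$, and $A'',B''$ as the two new arrows. Equation \eqref{eq:moment} for $X$ becomes the equation for $Q^+$ at the vertices in $I$. The equation at $\infty$ is $y=0$. The space $V\oplus W''$ is generated by $\operatorname{Im}A'$ if and only if some $B''x_pA'$ is non-zero and $V$ is generated by $\operatorname{Im}A'+\operatorname{Im}A''$. By Lemma \ref{lem:attr}, this is the condition that defines $U$.

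Thus $\MP$ is the quotient by $\prod_kGL(V_k)\times GL(W'')$ of the stable collections for $Q^+$ that satisfy all the equations except $y=0$. On stable collections the group acts freely and the equations form a submersion, which gives the first two claims. The trivial bundle $W''$ of character $u$ descends to $\MV_\infty$, which gives the third.
\end{proof}

We also write $\ML$ for this line bundle on $\MP$. Let $\res$ be the composition $K_{\tT}(X)\to K_T(\MP)\to K_T(\MN)$.

\begin{defn}
Let $\bE_b$ and $\widetilde{\bE}_b$ be the restrictions to $K_T(F_b)$ of $\res\circ\Stab^+$ and $\res\circ\,\widetilde{\Stab}{}^+$. Let $\bF_a:K_T(\MN)\otimes\F\to K_T(F_a)\otimes\F$ be the adjoint of $(1-q)^{-1}\widetilde{\bE}_a$ for the pairings of (K1).
\end{defn}

\subsection{A residue formula}
The next lemma is a version of the usual wall-crossing formula for $\C^*$-quotients.

\begin{lem}\label{lem:residue}
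If $\MG\in K_{\tT}(X)$ is supported on $Z^+$, then:
$$\chi(X,\MG)-\frac1{1-q}\,\chi\left(\MN,\frac{\res\MG}{1-\ML/u}\right)\in\F[u^{\pm1}]$$
\end{lem}

\begin{proof}
Both terms are rational in $u$; for the second, this is because $K_T(\MN)\otimes\F$ is finite-dimensional. It therefore suffices to show that their expansions at $u=\infty$ differ in finitely many terms. We may assume that $\MG$ is an equivariant coherent sheaf on $Z^+$.

Let $S$ be the ring of functions on $Z^+$ generated by the traces of closed paths and the entries of the $Bx_pA$. Then $Z^+$ is projective over $\operatorname{Spec}S$. Say that a vector has degree $k$ if $\C^*$ acts on it by $u^{-k}$. The functions $B'x_pA''$ vanish on $Z^+$, so $S$ is non-negatively graded, and the ideal $S_{>0}$ is generated by the $B''x_pA'$. Thus $S_{>0}$ cuts out $Z^+\setminus U$.

The groups $H^n(Z^+,\MG)$ are finitely generated graded $S$-modules. So the coefficient of $u^{-k}$ in the expansion of $\chi(X,\MG)$ at $\infty$ is the alternating sum of the $T$-characters of their degree $k$ parts. The local cohomology with respect to $S_{>0}$ of a finitely generated graded module vanishes in large degrees. By the spectral sequence for cohomology with supports, the map:
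$$H^n(Z^+,\MG)\longrightarrow H^n(Z^+\cap U,\MG)$$
is therefore an isomorphism in degrees $k\gg0$. The degree $k$ part of the target is $H^n(\MP,\MG\otimes\ML^k)$. Hence the coefficient of $u^{-k}$ is $\chi(\MP,\MG\otimes\ML^k)$ for $k\gg0$, and it is zero for $k\ll0$. Finally, the resolution $q\MO_\MP\xrightarrow{y}\MO_\MP$ of $\MO_\MN$ gives:
$$\chi(\MN,\res\MG\cdot\ML^k)=(1-q)\,\chi(\MP,\MG\otimes\ML^k)\qedhere$$
\end{proof}

\subsection{The formula for the $R$-matrix}

\begin{prop}\label{prop:formula}
The block $R_{ab}(u):K_T(F_b)\to K_T(F_a)\otimes\F(u)$ of $R^v(u)$ is given by \eqref{eq:main}.
\end{prop}

\begin{proof}
Put $m=\lceil\sigma\cdot(a-b)\rceil$, and consider the two operators:
$$\Phi(u)=R_{ab}(u)-\delta_{ab}q^{n_b/2},\qquad\Psi(u)=\bF_a\frac{(u/\ML)^m}{u/\ML-1}\bE_b$$
The expansion of $\Psi$ at $0$ has exponents $\geq m$, and its expansion at $\infty$ has exponents $\leq m-1$.

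We claim that the same holds for $\Phi$. Write the composition of $\Stab^\pm$ with restriction to $F$ as $D^\pm G^\pm$, where $D^\pm$ is the diagonal operator in (S2) and $G^\pm$ is unitriangular. Then:
\begin{equation}\label{eq:gauss}
R^v=(G^-)^{-1}\cdot(D^-)^{-1}D^+\cdot G^+
\end{equation}
The matrices whose $(a,b)$ block is $O(u^{\sigma\cdot(a-b)})$ for all $a,b$ form an algebra. It contains $G^\pm$ by (S3), and hence also their inverses, which are polynomials in $G^\pm$. It contains $(D^-)^{-1}D^+$ by \eqref{eq:ratio}. So it contains $R^v$. If $a\neq b$, this proves the claim, because $\sigma\cdot(a-b)$ is not an integer.

If $a=b$, then $m=0$, and it remains to check that $R_{bb}(\infty)=q^{n_b/2}$. In \eqref{eq:gauss}, the term which passes through a component $F_c\neq F_b$ has exponents at most $\lfloor\mu\rfloor+\lfloor-\mu\rfloor=-1$ at $\infty$, where $\mu=\sigma\cdot(b-c)$. The term with $c=b$ is \eqref{eq:ratio}, which tends to $q^{n_b/2}$. This proves the claim.

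Now take $\alpha\in K_T(F_a)$ and $\beta\in K_T(F_b)$. Since $\Stab^+(\beta)=\Stab^-(R^v\beta)$, property (S4) gives:
$$\chi\big(F_a,\alpha\cdot R_{ab}(u)\beta\big)=\chi\big(X,\widetilde{\Stab}{}^+(\alpha)\cdot\Stab^+(\beta)\big)$$
The class on the right is supported on $Z^+$. By Lemma \ref{lem:residue}, its Euler characteristic is congruent modulo $\F[u^{\pm1}]$ to:
$$\frac1{1-q}\,\chi\left(\MN,\frac{\widetilde{\bE}_a\alpha\cdot\bE_b\beta}{1-\ML/u}\right)=\chi\left(F_a,\alpha\cdot\bF_a\frac{u/\ML}{u/\ML-1}\bE_b\beta\right)$$
The pairing is perfect and $(z-z^m)/(z-1)$ is a Laurent polynomial in $z$. Hence $\Phi-\Psi$ is a Laurent polynomial in $u$. Its exponents are both $\geq m$ and $\leq m-1$, so it is zero.
\end{proof}

\begin{ex}\label{ex:six}
Let $Q$ have one vertex and no edges, and take $v=1$ and $0<\sigma<1$. Then $X=T^*\PP^1$, the variety $\MN$ is a point, and $\ML=q$. One finds $\bE=(1-q,\ q^{1/2}-q^{-1/2})$ and $\bF=(-q^{-1/2},1)$. Formula \eqref{eq:main} gives the middle block of the six-vertex $R$-matrix:
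$$R^1(u)=\frac1{u-q}\begin{pmatrix}q^{1/2}(u-1)&1-q\\(1-q)u&q^{1/2}(u-1)\end{pmatrix}$$
\end{ex}

\section{Poles of the $R$-matrix}\label{sec:poles}

\subsection{Clearing denominators}
The preprojective algebra enters through one identity. For paths $p',p''$ and any vertex $k$, equation \eqref{eq:moment} implies:
\begin{equation}\label{eq:key}
B''x_{p'\rho_kp''}A'=-(B''x_{p'}A')(B'x_{p''}A')-(B''x_{p'}A'')(B''x_{p''}A')
\end{equation}
Choose a basis $\mathcal{B}_{ij}$ of $\Pi_{ij}$ which consists of paths, and put:
$$\Delta^v_{ij}(u)=\prod_{p\in\mathcal{B}_{ij},\ \ell(p)<|v|}\left(1-\frac{qt_p}u\right)$$

\begin{prop}\label{prop:koszul}
The element $\Delta^v_{ij}(u)$ annihilates $K_{\tT}(X\setminus Z^-)$, and $\Delta^v_{ji}(u^{-1})$ annihilates $K_{\tT}(X\setminus Z^+)$. The operator $\Delta^v_{ij}(u)R^v(u)$ has coefficients in $\Rep_T[u^{\pm1}]$.
\end{prop}

\begin{proof}
Suppose that $B''x_pA'$ vanishes at a point of $X$ for all $p\in\mathcal{B}_{ij}$ with $\ell(p)<|v|$. Any path from $i$ to $j$ is a combination of basis paths of the same length and of elements $p'\rho_kp''$ with $p',p''$ shorter. By \eqref{eq:key} and induction on the length, $B''x_pA'=0$ for every path with $\ell(p)<|v|$. The vectors $x_pA'$ with $\ell(p)<|v|$ span the subrepresentation generated by $\operatorname{Im}A'$. So the point lies in $Z^-$.

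The Koszul complex of these functions is thus exact on $X\setminus Z^-$, and its class is $\Delta^v_{ij}(u)$. The case of $Z^+$ is symmetric. By Proposition \ref{prop:exact}, the class $\Delta^v_{ij}(u)\Stab^+(\beta)$ lies in the image of $\Stab^-$, which is the last claim.
\end{proof}

In particular, $R_{ij}(u)$ can be specialized at any point of $T$. For the rest of the paper we fix an admissible $\tau$, and regard $R_{ij}(u)$ as an operator with coefficients in $\C(u)$. Generic parameters correspond to a point $\tau$ with algebraically independent coordinates.

\subsection{The pole module}

\begin{defn}\label{def:pol}
Let $\Lambda=K_T(F)_\tau[u^{\pm1}]$. The \emph{pole module} of $R^v(u)$ is the $\C[u^{\pm1}]$-module:
$$\Pol_v=(\Lambda+R^v(u)\Lambda)/\Lambda$$
\end{defn}

If the Smith form of $R^v(u)$ near $u=c$ has diagonal entries $(u-c)^{k_s}$, then the part of $\Pol_v$ supported at $c$ is $\bigoplus_{k_s<0}\C[u]/(u-c)^{-k_s}$. The order of the pole at $c$ is thus the size of the largest Jordan block of $u$ with eigenvalue $c$. The dimension of $\Pol_v$ is the least size of a matrix whose resolvent can produce the polar part of $R^v(u)$ \cite{BGK}. The next result completes the proof of Theorem \ref{thm:1}.

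\begin{prop}\label{prop:pol}
We have $\Pol_v\cong K_T(\MN_v)_\tau\cong K(\MN_v^\tau)\otimes\C$, with $u$ acting as multiplication by $\ML$.
\end{prop}

\begin{proof}
Put $M=K_{\tT}(X)_\tau$. The maps $\Stab^\pm:\Lambda\to M$ are injective, by (S1), (S2) and the fact that the extreme coefficients of $D_b^\pm$ are units. Call their images $M^\pm$. Since specialization is right exact, Proposition \ref{prop:exact} gives $M/M^\pm=K_{\tT}(X\setminus Z^\pm)_\tau$.

By Proposition \ref{prop:koszul}, we have $\Delta^v_{ij}(u)M\subset M^-$ and $\Delta^v_{ji}(u^{-1})M\subset M^+$. These two Laurent polynomials are coprime: a common root would give $q^2t_pt_{p'}=1$, contradicting admissibility. Hence $M=M^++M^-$. Moreover $M$ is torsion-free, since a torsion element is sent by both polynomials into the free modules $M^\pm$, and so is killed by both.

Therefore $(\Stab^-)^{-1}$ identifies $M$ with $\Lambda+R^v(u)\Lambda$ and $M^-$ with $\Lambda$. By Lemma \ref{lem:quot} and (K2):
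$$\Pol_v\cong M/M^-=K_T(\MP)_\tau\cong K(\MP^\tau)\otimes\C$$
with $u$ acting as $\ML$. The function $y$ has weight $q\neq1$, so it vanishes on $\MP^\tau$. Thus $\MP^\tau=\MN_v^\tau$.
\end{proof}

\subsection{Hankel ranks}
Let $\phi$ be a linear functional on $\Pi_{ij}(\gamma)$, extended by zero to the other weight spaces of $\Pi_{ij}$. For $k\in I$, let $\rk_k\phi$ be the rank of the bilinear form:
\begin{equation}\label{eq:hankel}
\Pi_{kj}\times\Pi_{ik}\longrightarrow\C,\qquad(p',p)\mapsto\phi(p'p)
\end{equation}
Only finitely many pairs of paths have total weight $\gamma$, so these ranks are bounded independently of $\phi$.

\begin{defn}
The \emph{Hankel rank} of $\phi$ is $\rk\phi=(\rk_k\phi)_{k\in I}$. We consider the closed cone:
$$\Han_v(\gamma)=\{\phi\in\Pi_{ij}(\gamma)^\vee:\ \rk\phi\leq v\}$$
\end{defn}

For large $v$ this cone is all of $\Pi_{ij}(\gamma)^\vee$. So the following statement proves Theorem \ref{thm:2}.

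\begin{prop}\label{prop:orders}
The order of the pole of $\bigoplus_{v'\leq v}R^{v'}(u)$ at $u=q\gamma$ is $\dim\Han_v(\gamma)$.
\end{prop}

\begin{proof}
The variety $\MN_v^\tau$ is projective. Indeed, the non-constant generators of the ring of functions on the affine quotient have weights which are non-empty products of $q$ and the $t_e$, since a path which leaves $\infty$ through $A''$ also uses $B''$. By admissibility, they vanish on $\MN_v^\tau$.

A point of $\MN_v^\tau$ is a stable collection graded by the eigenvalues of $\tau$. The line $W'$ has degree $1$, the map $x_e$ multiplies degrees by $t_e$, the maps $A',A''$ preserve them, and $B',B''$ multiply them by $q$. Conversely, every graded stable collection is a fixed point. Let $Y_v\subset\MN_v^\tau$ be the union of the components on which $W''$ has degree $q\gamma$. By Proposition \ref{prop:pol}, the part of $\Pol_v$ supported at $q\gamma$ is $K(Y_v)\otimes\C$. On it, $u$ acts as $q\gamma$ times the non-equivariant class of $\ML$.

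On $Y_v$ we have $B'x_pA'=0$ and $B''x_pA''=0$, because $qt_p\neq1$. By \eqref{eq:key}, the assignment $p\mapsto B''x_pA'$ then factors through $\Pi_{ij}$. It vanishes unless $t_p=\gamma$, and it is non-zero by stability. We obtain a morphism to the space of lines in $\Pi_{ij}(\gamma)^\vee$:
$$f_v:Y_v\longrightarrow\PP\big(\Pi_{ij}(\gamma)^\vee\big),\qquad f_v^*\MO(1)=\ML$$

If $Y_v$ is empty there is no pole. Otherwise, let $d$ be the dimension of the image of $f_v$. Any $d+1$ general hyperplanes have no common point on the image, so their Koszul complex gives $(1-\ML^{-1})^{d+1}=0$ in $K(Y_v)$. On the other hand, choose a $d$-dimensional subvariety $Y'\subset Y_v$ which is generically finite over its image. Then:
$$\chi\big(Y_v,(1-\ML^{-1})^d\cdot\MO_{Y'}\big)=c_1(\ML)^d\cdot[Y']>0$$
So $R^v(u)$ has a pole of order exactly $d+1$ at $q\gamma$.

It remains to prove that the union of the images of $f_{v'}$, over all $v'\leq v$, is the projectivization of $\Han_v(\gamma)$. If $\phi$ comes from a point of $Y_{v'}$, then the form \eqref{eq:hankel} factors through $V_k$, so $\rk\phi\leq v'$. Conversely, given $\phi\neq0$, let $V_k$ be the quotient of $\Pi_{ik}$ by the kernel of \eqref{eq:hankel}. Then $V=\bigoplus_kV_k$ is a graded $\Pi$-module of dimension $\rk\phi$, generated by the trivial path at $i$. Let $A'$ pick out this generator, and put $B''=\phi$ and $A''=B'=0$. This collection is stable and satisfies the equations for $Q^+$. It is a point of $Y_{\rk\phi}$ which maps to the line through $\phi$.
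\end{proof}

\begin{rmk}
Some hypothesis on $\tau$ is necessary: in Example \ref{ex:six}, the pole disappears at $q=1$. Propositions \ref{prop:formula} and \ref{prop:koszul} use no such hypothesis.
\end{rmk}

\subsection{Explicit denominators}
Consider the deformed Cartan matrix:
$$C_{kl}=(1+q)\delta_{kl}-\sum_{(e:k\to l)\in\bar E}t_e$$
If $Q$ is connected and not Dynkin, then $\Pi$ is Koszul with Hilbert series $C^{-1}$ \cite{EE} (see also \cite{FM}). The Koszul resolution is homogeneous for the weights $t_e$, so the same formula gives the $T$-character of $\Pi$.

\begin{cor}\label{cor:cartan}
Let $Q$ be connected and not Dynkin, and expand $(C^{-1})_{ij}=\sum_\lambda c_\lambda\lambda$ in monomials $\lambda$ in the arrow weights and $q$. The order of the pole of $R_{ij}(u)$ at $u=q\gamma$ is the sum of those $c_\lambda$ for which $\lambda(\tau)=\gamma$.
\end{cor}

\begin{ex}
Let $Q$ be the Jordan quiver, with multiplicatively independent arrow weights $q_1,q_2$. Then $q=q_1q_2$ and $\Pi=\C[x,y]$. The functional dual to $x^{a-1}y^{b-1}$ has Hankel rank $ab$. So on the weight spaces $\leq n$, the poles are simple and occur exactly at $u=q_1^aq_2^b$ with $a,b\geq1$ and $ab\leq n$. This is the geometric counterpart of \cite[Corollary 1]{GN}, and it shows that all the poles allowed there occur.

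We also obtain the rank of the residue. A point of $Y_n$ is a bigraded cyclic $\C\langle x,y\rangle$-module which is non-zero in bidegree $(a-1,b-1)$, and on which $xy=yx$ holds in every other bidegree. The universal such module consists of an $a\times b$ rectangle of monomials together with the submodule $\C[x,y]x^a\oplus\C[x,y]y^b$. Thus $Y_n$ parametrizes bigraded quotients of this submodule of length $n-ab$. Rescaling one generator, we find that the Euler characteristic of $Y_n$ counts pairs of monomial ideals. By (K1) and Proposition \ref{prop:pol}, the rank of the residue of $R^n(u)$ at $q_1^aq_2^b$ is the number of pairs of partitions of total size $n-ab$.
\end{ex}

\begin{ex}
Put $t_e=q^{1/2}$ for all arrows. The order of the pole at $u=q^{1+d/2}$ is then the dimension of the length $d$ part of $\Pi_{ij}$. For Dynkin quivers this is Fujita's formula \cite[Theorem 2.10]{F1}, in which $q$ stands for our $q^{1/2}$.

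Suppose that $Q$ is the McKay quiver of a finite subgroup $G\subset SL_2(\C)$, with irreducible representations $\varrho_i$. Then the order is $\dim\operatorname{Hom}_G(\varrho_i,\varrho_j\otimes\operatorname{Sym}^d\C^2)$. For instance, at the affine vertex of $\widetilde E_8$ it is the coefficient of $s^d$ in:
$$\frac{1+s^{30}}{(1-s^{12})(1-s^{20})}$$
so the first double pole is at $u=q^{31}$.

If $Q$ has one vertex and $g\geq2$ loops, the order is the coefficient of $s^d$ in $(1-2gs+s^2)^{-1}$. Every non-zero functional on paths of length $1$ has Hankel rank $2$, so the pole of order $2g$ at $u=q^{3/2}$ already appears in weight $2$.
\end{ex}

\section{Tensor products}\label{sec:tensor}

\subsection{The action of the quantum loop group}
We now write $K_i$ for the specialization of \eqref{eq:fund} at $\tau$. Given $i_1,\dots,i_r\in I$ and $u_1,\dots,u_r\in\C^*$, let:
$$\bK=K_{i_1}(u_1)\otimes\dots\otimes K_{i_r}(u_r)$$
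denote the space $K_{i_1}\otimes\dots\otimes K_{i_r}$ together with the following operators on $K_k\otimes\bK$, for all $k\in I$:
$$\mathsf{T}_k(z)=R^{0r}(u_r/z)\cdots R^{01}(u_1/z)$$
By definition \cite{MO,OS}, $\MU$ acts on $\bK$ through the Laurent coefficients of the matrix entries of the $\mathsf{T}_k(z)$ in the auxiliary factor $K_k$. These entries are rational in $z$. So if $M\subset\bK$ is a submodule, then $\mathsf{T}_k(z)$ preserves $K_k\otimes M$ at every point $z$ where it is regular.

Let $P$ be the flip of tensor factors, and put $\check R_{ij}=PR_{ij}$. By \eqref{eq:YB}, whenever $\check R_{ij}(u_2/u_1)$ is regular it is a module map $K_i(u_1)\otimes K_j(u_2)\to K_j(u_2)\otimes K_i(u_1)$. The same holds for two adjacent factors of a longer product. These maps are non-zero, since they fix the vacuum.

\begin{lem}\label{lem:unit}
We have $\check R_{ji}(u^{-1})\check R_{ij}(u)=1$ and $\check R_{ii}(1)=1$.
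\end{lem}

\begin{proof}
Interchange $W'$ and $W''$, and rescale the whole framing, which acts trivially. This identifies the varieties $X$ for $(i,j)$ and $(j,i)$. It inverts $u$, exchanges the signs $\pm$, and preserves the slope and the polarization. By uniqueness, it identifies $\Stab^\pm\circ P$ for $(j,i)$ with $\Stab^\mp$ for $(i,j)$. This gives the first identity.

If $i=j$, the identification is the action on $X$ of an element of $GL(W)=GL_2$. This group commutes with $T$ and is open in an affine space, so it acts trivially on $K_T(X)$. Hence $\Stab^+=\Stab^-\circ P$ at $u=1$. By admissibility $\Delta^v_{ii}(1)\neq0$, so the proof of Proposition \ref{prop:pol} shows that $\Stab^-$ is an isomorphism near $u=1$. Thus $R_{ii}(1)=P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}
By Theorem \ref{thm:2}, the condition in Theorem \ref{thm:3} says that $R_{i_ki_l}(u)$ is regular at $u_l/u_k$ for all $k\neq l$.

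Suppose that this holds. We use the classical argument that solves the quantum inverse problem \cite{MT}. Consider the $2r$ tensor factors of $\bK\otimes\bK$. All the $R$-matrices between them are regular, including those between equal factors. By \eqref{eq:YB} and Lemma \ref{lem:unit}, every permutation $w\in S_{2r}$ gives an isomorphism $\check R_w$ to the permuted tensor product, compatibly with composition.

The transposition $(k,r+k)$ is conjugate to a simple transposition which exchanges two equal adjacent factors. By Lemma \ref{lem:unit}, it gives the identity. Hence $\check R_w=1$ for $w=\prod_k(k,r+k)$. We may also compute $\check R_w$ by moving each of the first $r$ factors past the last $r$. Comparing the two results gives:
$$\mathsf{T}^{(1)}_{i_1}(u_1)\cdots\mathsf{T}^{(r)}_{i_r}(u_r)=P\qquad\text{on }\bK\otimes\bK$$
where $\mathsf{T}^{(k)}$ uses the $k$-th factor of the first copy of $\bK$ as its auxiliary space. If $M$ is a submodule, then the left-hand side preserves $\bK\otimes M$. So $M\otimes\bK\subset\bK\otimes M$, which forces $M=0$ or $M=\bK$.

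Conversely, suppose that $\bK$ is irreducible. Let $\bK'$ be obtained by exchanging two adjacent factors $K_i(u')$ and $K_j(u'')$, and put $c=u''/u'$. The operators $R_{ij}(u)$ and $R_{ji}(u^{-1})$ cannot both have a pole at $c$, since this would give $q^2t_pt_{p'}=1$ for some paths $p,p'$. So there is a non-zero module map $\bK\to\bK'$ or $\bK'\to\bK$, given by an $R$-matrix. It is injective in the first case and surjective in the second.

This map preserves the total weight, and corresponding weight spaces have the same finite dimension. Hence it is bijective. By Lemma \ref{lem:unit}, the opposite $R$-matrix is then regular as well, and $\bK'\cong\bK$ is irreducible. Repeating the argument, we can make any two factors adjacent. So all the $R_{i_ki_l}(u)$ are regular at $u_l/u_k$. \qed

\end{document}
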